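# Optimal normal generation in groups of unitaries of C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chand and Robert proved that, for a simple unital C\*-algebra, the commutator subgroup of the connected unitary group is simple modulo its center. We determine the order of magnitude of the number of conjugates of a unitary $u$ needed to express a given element of this group. No regularity hypothesis is required. For all simple unital C\*-algebras with strict comparison by traces, we then prove an analogue of the Liebeck–Shalev theorem. The least power of the conjugacy class of $u$ that covers the special unitary group is, up to absolute constants, the reciprocal of the tracial distance from $u$ to the scalars. Finally, for separable algebras without characters, we show that invariant automatic continuity is equivalent to bounded commutators generation.

## 1. Introduction

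For a unital C\*-algebra $A$, write $U_0(A)$ for the identity component of the unitary group $U(A)$, and $DU_0(A)$ for its commutator subgroup. Chand and Robert [CR], building on [R], proved that $DU_0(A)$ is simple modulo its center whenever $A$ is simple. Thus each $v\in DU_0(A)$ is a product of conjugates of $u^{\pm1}$, for any nonscalar $u\in DU_0(A)$. We ask how many conjugates are needed.

For finite simple groups, Liebeck and Shalev [LS] found the least power of a conjugacy class that covers the group, up to an absolute factor. Dowerk and Thom obtained bounds for separable II$_1$ factors that are sharp up to a logarithm [DT1], and sharp bounds for certain infinite operator algebras [DT2]. For general C\*-algebras, the additive estimate of [CR] is cubic in the length of an expression of $1$ by eightfold commutators, and further losses occur in passing to the group. The later results on closed normal subgroups [AD] and on invariant additive subgroups [GLT] are qualitative.

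The answer is governed by the following invariant. Let $\nu(u)\in\mathbb N\cup\{\infty\}$ be the least $n$ such that
$$1=\sum_{j=1}^n a_j[u,y_j]b_j\qquad\text{for some contractions }a_j,y_j,b_j\in A.$$
It is finite exactly when $u$ is fully noncentral in the sense of [CR]. For simple $A$, this means that $u$ is not a scalar.

**Theorem A.** *Let $A$ be a unital C\*-algebra and let $v\in DU_0(A)$. There is a constant $K$ such that, for every unitary $u$ with $\nu(u)<\infty$, the element $v$ is a product of at most $K\nu(u)$ conjugates of $u^{\pm1}$ by elements of $DU_0(A)$. At least $\nu(u)/\nu(v)$ conjugates are needed, even modulo scalars.*

For simple $A$ and nonscalar $v$, the two bounds have the same order. The theorem contains the simplicity theorem of [CR], and it does not need the full square zero element assumed in [CR, Theorem 4.2].

Put $A_0=\overline{[A,A]}\cap A_{\rm sa}$, the space of selfadjoint elements that vanish on all tracial states. As in [CR], $SU_0(A)$ is the group generated by $\{e^{ih}:h\in A_0\}$. It carries the complete bi-invariant metric defined by
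$$\operatorname{el}(v)=\inf\Big\{\sum\|h_j\|: v=\prod e^{ih_j},\ h_j\in A_0\Big\}.$$
Let $\mathcal D$ be the set of commutators $[c,d]$ of selfadjoint contractions. The algebra $A$ has *bounded commutators generation* if, for some $m$, every contraction in $A_0$ is a sum of $m$ elements of $i\mathcal D$. We call $m$ a *commutator bound*. This is equivalent to the definition in [CR].

For a simple algebra with this property and with $SU_0(A)$ bounded, [CR] proves that $SU_0(A)$ has bounded normal generation modulo its center. We obtain the optimal rate, and we dispense with $u^{-1}$. For $u\in SU_0(A)$, let $\operatorname{cn}(u)$ be the least $n$ such that every element of $SU_0(A)$ is a product of exactly $n$ conjugates of $u$ in $SU_0(A)$.

**Theorem B.** *Let $A$ be simple and unital, with bounded commutators generation and with $SU_0(A)$ bounded. There is $K$ such that $K^{-1}\nu(u)\le \operatorname{cn}(u)\le K\nu(u)$ for all nonscalar $u\in SU_0(A)$.*

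A simple unital $A$ has *strict comparison by traces* if, for nonzero $a,b\in(A\otimes\mathcal K)_+$, we have $a\precsim b$ whenever $d_\tau(a)<d_\tau(b)$ for all $\tau$ in the set $T(A)$ of tracial states. When $T(A)=\emptyset$, this says that $A$ is purely infinite. Define
$$\ell(u)=\min_{\tau\in T(A),\ \lambda\in\mathbb C}\tau(|u-\lambda|),$$
or $\ell(u)=\operatorname{dist}(u,\mathbb C1)$ if $T(A)=\emptyset$.

**Theorem C.** *There is an absolute constant $C$ with the following property. If $A$ is a simple unital C\*-algebra with strict comparison by traces, then every nonscalar $u\in SU_0(A)=DU_0(A)$ satisfies*
$$\frac1{10\,\ell(u)}\le \operatorname{cn}(u)\le\frac C{\ell(u)}.$$

There are no assumptions on projections, nuclearity, the trace simplex, stable rank or exponential rank. The theorem covers all simple unital exact $\mathcal Z$-stable algebras [Rø] and the reduced C\*-algebras of nonabelian free groups [AGKP]. In [CR], bounded normal generation was verified, without a rate, for purely infinite algebras and for classifiable ones. In the special case of a II$_1$ factor, the bound in [DT1] is of order $|\log\ell(u)|/\ell(u)$ and allows inverses.

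Our last result shows that bounded commutators generation is the exact hypothesis for the local theorems of [CR]. Recall that a topological group has the *invariant automatic continuity property* if all its homomorphisms into separable SIN groups are continuous. It has *local bounded normal generation* if, for each $g\ne1$, some power of the set of conjugates of $g^{\pm1}$ is a neighborhood of $1$.

**Theorem D.** *Let $A$ be a unital C\*-algebra without 1-dimensional representations.*

1. *If $A$ has bounded commutators generation, then $SU_0(A)$ has the invariant automatic continuity property. If $A$ is also separable, then $SU_0(A)$ has a unique Polish group topology.*
2. *For separable $A$, the following are equivalent: $A$ has bounded commutators generation; $[A,A]$ is closed; $DU_0(A)=SU_0(A)$; $SU_0(A)$ has the invariant automatic continuity property. If $A$ is also simple, they are equivalent to local bounded normal generation of $SU_0(A)$ modulo its center.*

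We have not optimized the constants. By the counterexample in [CR], the constant in Theorem A cannot in general be independent of $v$. We do not know whether inverses can be avoided in an arbitrary simple C\*-algebra.

## 2. Preliminaries

Write $G=U_0(A)$, $D=DU_0(A)$, $(u,v)=uvu^*v^*$ and $\mathcal N_2=\{x\in A:x^2=0\}$. Recall that $\mathcal N_2\subseteq[A,A]$. The polynomials $\pi_n$ in $2^n$ variables are defined by $\pi_0(x)=x$ and $\pi_{n+1}=[\pi_n,\pi_n]$, with disjoint sets of variables.

We use the following results from [R, Theorems 5.1, 5.2, Lemma 4.1, Theorems 6.2, 4.3]; see also [CR, Lemmas 2.1 and 4.1].

**Theorem 2.1 (Robert).** *There is an absolute constant $\varepsilon_0\in(0,1/4)$ such that the following hold in every unital C\*-algebra $A$.*

1. *If $h,k\in A_{\rm sa}$ have norm less than $\varepsilon_0$, then $-i\log(e^{ih}e^{ik})\in h+k+[A,A]$.*
2. *For such $h,k$, there are selfadjoint $r,s\in\mathbb Rh+\mathbb Rk+[A,A]$ with $e^{i(h+k)}=e^{ir}e^{ih}e^{-ir}e^{is}e^{ik}e^{-is}$.*
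3. *The polynomial $[a\pi_3(x_1,\dots,x_8)b,c]$ is a sum of terms $[x_j,[p,q]]$ and $[[x_j,[p,q]],[p',q']]$, where $p,q,p',q'$ are polynomials in the same variables.*

*If $A$ has no 1-dimensional representations, then also:*

4. *$D$ is the group generated by $\{e^{ih}:h\in[A,A]\cap A_{\rm sa}\}$.*
5. *Every commutator is a finite sum of square zero elements.*

The constant is absolute because (1) and (2) can be applied in the universal C\*-algebra on two selfadjoint contractions.

By (1), if $\operatorname{el}(v)\le L$ and $\delta>0$, then $v$ is a product of exponentials $e^{ih}$ with $h\in A_0$ and $\|h\|\le\delta$, whose number depends only on $L$ and $\delta$. To see this, subdivide the factors and regroup them.

From here to the end of Section 4, $A$ is unital and has no 1-dimensional representations. Induction on (2), together with (4), gives the next lemma.

**Lemma 2.2.** *Suppose that $h_1,\dots,h_n\in A_{\rm sa}$ and all their partial sums have norm less than $\varepsilon_0$. Then $e^{i\sum h_j}=\prod g_je^{ih_j}g_j^*$ with $g_j\in G$; this holds in any unital C\*-algebra. If all $h_j\in[A,A]$, we may take $g_j\in D$.*

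Suppose that $z$ is a sum of $m$ elements of $\mathcal D$. Applying the lemma to $z/M$ for large $M$, we see that $e^z$ is a product of elements of $\exp(\mathcal D)$, whose number depends only on $m$. In particular, $\exp(\mathcal D)$ generates $D$.

Let $\kappa(A)$ be the least $n$ such that $1=\sum_{j=1}^n a_jx_jb_j$, with all factors contractions and $x_j\in\mathcal N_2$. It is finite by (5), since the commutators generate $A$ as an ideal.

**Lemma 2.3.** *Every commutator of contractions is a sum of square zero contractions, whose number depends only on $\kappa(A)$.*

*Proof.* Consider the universal unital C\*-algebra generated by contractions $c,d,a_j,x_j,b_j$ $(j\le\kappa(A))$ with $x_j^2=0$ and $\sum a_jx_jb_j=1$. It has no 1-dimensional representations, so (5) applies to $[c,d]$. ∎

**Lemma 2.4.** *The $D$-conjugates of any $h\in A_{\rm sa}$ are dense in its $G$-conjugates.*

*Proof.* Let $s\in A_{\rm sa}$ have norm less than $\varepsilon_0$. Averaging $e^{ith}se^{-ith}$ over a long interval and taking Riemann sums, we find $s'\in s+[A,A]$ selfadjoint, with $\|s'\|\le\|s\|$ and $[s',h]$ arbitrarily small. Then $g=e^{is}e^{-is'}$ lies in $D$, and $ghg^*$ is close to $e^{is}he^{-is}$. This holds for every $h$, and the unitaries $e^{is}$ generate $G$. ∎

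## 3. Additive setting

For a contraction $x\in\mathcal N_2$, set
$$c_x=(1-x^*x-xx^*)^{1/2},\qquad g(x)=c_x+x-x^*.$$
The element $c_x$ commutes with $x$. Moreover $g(x)=e^{y-y^*}$, where $y=x\,|x|^{-1}\arcsin|x|\in\mathcal N_2$. Hence $g(x)\in D$.

These rotations are used in [CR, Lemma 2.4] to express $xhx$ through conjugates of $h$. They also yield Lie brackets exactly. Let $\mathcal E_n$ be the set of sums of at most $n$ maps $i^k\operatorname{Ad}g$ on $A$, with $g\in G$. Note that $\mathcal E_n\mathcal E_m\subseteq\mathcal E_{nm}$.

**Lemma 3.1.** *If $y\in\mathcal N_2$ is a contraction, then $\operatorname{ad}y\in\mathcal E_{24}$, with all conjugating unitaries in $D$.*

*Proof.* Let $x\in\mathcal N_2$ be a contraction and put $F(\theta)=\operatorname{Ad}\big(g(e^{i\theta}x)g(x)^*\big)$. This is a trigonometric polynomial of degree at most two. Therefore
$$2F'(0)=F(\tfrac\pi2)-F(-\tfrac\pi2)+F(\tfrac\pi4)-F(-\tfrac\pi4)-F(\tfrac{3\pi}4)+F(-\tfrac{3\pi}4).$$
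On the other hand, $F'(0)=\operatorname{ad}\big(ic_x(x+x^*)+i[x,x^*]\big)$.

Subtract the same identity for $-x$. We obtain $\operatorname{ad}(w-w^*)$, for $w=4ic_xx$, as a sum of twelve maps $\pm\operatorname{Ad}g$ with $g\in D$. By functional calculus, every $w\in\mathcal N_2$ of norm at most $2$ has this form. Finally, $y=(w_1-w_1^*)-i(w_2-w_2^*)$ for $w_1=y/2$ and $w_2=iy/2$. ∎

**Lemma 3.2.** *Let $e,f\in A_+$ be orthogonal, and let $a\in\operatorname{her}(e)$ and $b\in\operatorname{her}(f)$ be contractions. Then $z\mapsto azb$ belongs to $\mathcal E_{96}$.*

*Proof.* For a selfadjoint contraction $p$, put $v=\exp(i\arcsin(p/2))$ and $\Delta_p=\operatorname{Ad}v-\operatorname{Ad}v^*$. Note that $v-v^*=ip$. For selfadjoint contractions $p\in\operatorname{her}(e)$ and $q\in\operatorname{her}(f)$, orthogonality gives
$$\Delta_p\Delta_qz=pzq+qzp,\qquad -i\Delta_p^2\Delta_qz=p^2zq-qzp^2.$$
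Adding $\Delta_{p^2}\Delta_q$ to the second map shows that $z\mapsto2p^2zq$ lies in $\mathcal E_{12}$. Now split $a$ into four positive parts and $b$ into two selfadjoint parts. ∎

**Lemma 3.3.** *There is an absolute constant $C_0$ with the following property. Let $x\in\mathcal N_2$ and $r,s,y\in A$ be contractions with $xx^*r=r$ and $sx^*x=s$. Then $z\mapsto r[z,y]s$ belongs to $\mathcal E_{C_0}$.*

*Proof.* Put $e=xx^*$, $f=x^*x$ and $\Phi_{r,s}(z)=rzs-rszf$. Since
$$r[z,y]s=\Phi_{r,ys}(z)-\Phi_{ry,s}(z),$$
it suffices to treat $\Phi_{r,s}$. Note that $sr=0$, so $rs\in\mathcal N_2$.

Write $r=re+r(1-e)$ and $s=fs+(1-f)s$. By bilinearity, we may assume that $r\in\operatorname{her}(e)\cup\mathcal N_2$ and $s\in\operatorname{her}(f)\cup\mathcal N_2$. Direct expansion gives
$$\Phi_{r,s}(z)=\begin{cases}
rzs,& r\in\operatorname{her}(e),\ s\in\operatorname{her}(f),\\
r[z,s]f,& r\in\operatorname{her}(e),\ s\in\mathcal N_2,\\
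e[r,z]s-e[rs,z]f,& r\in\mathcal N_2,\ s\in\operatorname{her}(f),\\
e[r,[z,s]]f-(esx^*)(xzx)(x^*rf),& r,s\in\mathcal N_2.
\end{cases}$$
Here $esx^*\in\operatorname{her}(e)$, $x^*rf\in\operatorname{her}(f)$ and $xzx=-[x/2,[x,z]]$. Thus every term is a composition of at most three maps from Lemmas 3.1 and 3.2. ∎

Call $t\in A$ *flat* if $xx^*t=t=tx^*x$ for some contraction $x\in\mathcal N_2$. The next lemma adapts the perturbation argument of [CR, Theorem 3.2].

**Lemma 3.4.** *There is a finite set $F$ of contractions of the form $t+t^*$, with $t$ a flat contraction, and there are $\varepsilon>0$ and $K$ depending only on $\kappa(A)$, with the following property. Suppose that, for each $\sigma\in F$, an element $\sigma'\in A_{\rm sa}$ with $\|\sigma-\sigma'\|<\varepsilon$ is given. Then every element of $i\mathcal D$ is a sum of at most $K$ elements $\pm g\sigma'g^*$, with $g\in D$.*

*Proof.* Let $\kappa=\kappa(A)$ and write $1=\sum_{j\le\kappa}a_jx_jb_j$. Let $\varphi_j\colon C_0(0,1]\otimes M_2\to A$ be the homomorphism with $\varphi_j(\iota\otimes e_{12})=x_j$, where $\iota$ is the identity function. Choose a continuous $0\le\psi\le1$ that vanishes near $0$ and equals $1$ on $[1/(4\kappa),1]$.

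Let $F$ consist of the elements $\varphi_j(\psi\otimes\sigma_k)$, where $\sigma_1=e_{12}+e_{21},\sigma_2,\sigma_3$ are the Pauli matrices. These have the required form, since the Pauli matrices are unitarily conjugate and $\psi$ vanishes near $0$.

Each Pauli matrix is $\pm1/(2i)$ times the commutator of the other two. Hence $\varphi_j(\psi^8\otimes\sigma_1)$ is a value of $\pi_3$ on $F$, multiplied by a scalar of modulus $2^{-7}$. Its product on the left with $\varphi_j(\iota\otimes e_{11})$ is within $1/(4\kappa)$ of $x_j$. Thus
$$\Big\|1-\sum_{j\le\kappa}a_j'\,\pi_3(\sigma_{j,1},\dots,\sigma_{j,8})\,b_j\Big\|\le\tfrac14$$
for some contractions $a_j'$ and some $\sigma_{j,k}\in F$.

For small $\varepsilon$, the same sum formed with the elements $\sigma'_{j,k}$ has an inverse of norm at most $2$. So, for contractions $c,d$,
$$[c,d]=\sum_{j\le\kappa}[ca_j''\,\pi_3(\sigma'_{j,1},\dots,\sigma'_{j,8})\,b_j,\,d],\qquad\|a_j''\|\le2.$$
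Apply Theorem 2.1(3), then Lemma 2.3, then Lemma 3.1. This writes $i[c,d]$ as a sum of elements $i^kg\sigma'g^*$, with $g\in D$, whose number depends only on $\kappa$. If $c,d$ are selfadjoint, take selfadjoint parts. ∎

## 4. The multiplicative setting

Fix a unitary $u$ with $\nu(u)<\infty$, and let $X$ be the set of its $D$-conjugates. Let $|v|_u$ be the least $n$ with $v\in(XX^{-1})^n$. This length is subadditive and invariant under $D$-conjugation.

For $0<\eta<\varepsilon_0/7$, put
$$\Lambda_\eta=\{-i\log(u,g(x)):x\in\mathcal N_2,\ \|x\|\le\eta\}.$$
Each $h\in\Lambda_\eta$ satisfies $\|h\|\le7\eta$ and $|e^{\pm ih}|_u\le1$. It lies in $[A,A]$ by Theorem 2.1(1).

**Lemma 4.1.** *If $y\in\mathcal N_2$ and $\|y\|\le\eta^3$, then $[u,y]$ is a sum of eight elements $a[h,z]b$, with $h\in\Lambda_\eta$ and $a,z,b$ contractions.*

*Proof.* Let $x\in\mathcal N_2$ have norm at most $\eta$. Put $g_1=g(x)$, $g_2=g(ix)$, $w(x)=(g_1,g_2)$ and $z_k=(u,g_k)$. Then
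$$uw(x)u^*=z_1g_1z_2g_2g_1^*z_1^*g_2^*z_2^*.$$
Cancel $z_1$ and then $z_2$, using $zmz^*=m+[z,m]z^*$. This expresses $[u,w(x)]$ as a sum of two terms $a[z_k,m]b$, with $a,m,b$ unitary. Each has the required form, because
$$[e^{ih},m]=\Big[h,\ i\int_0^1e^{ish}me^{i(1-s)h}\,ds\Big].$$

The elements $I=x-x^*$ and $J=i(x+x^*)$ anticommute, and both have square $-(xx^*+x^*x)$. Hence $w(x)=1+2IJ(c_x-I)(c_x-J)$, and so
$$w(x)-w(-x)=y_0-y_0^*,\qquad y_0=4(1-i)\,x\,|x|^2(1-|x|^2)^{1/2}.$$
The function $s\mapsto s^3\sqrt{1-s^2}$ is increasing on $[0,\eta]$. By functional calculus, every $y_0\in\mathcal N_2$ of norm at most $\eta^3$ therefore occurs. Apply this to $y/2$ and $iy/2$. ∎

The next lemma supplies an ordering with bounded partial sums. This is what keeps our estimate linear in $\nu(u)$.

**Lemma 4.2.** *We have $1=\sum_{j=1}^{2\nu(u)}p_j$, where each $p_j$ is positive and is a limit of elements $a[u,y]b$ with $a,y,b$ contractions.*

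*Proof.* Write $1=\sum a_jz_jb_j$ with $z_j=[u,y_j]$, as in the definition of $\nu(u)$. The inequality $azb+(azb)^*\le a|z^*|a^*+b^*|z|b$ gives
$$p:=\sum_j\big(a_j|z_j^*|a_j^*+b_j^*|z_j|b_j\big)\ge2.$$
Multiply each of the $2\nu(u)$ summands on both sides by $p^{-1/2}$. It remains to note that $|z|=\lim d_nz$ and $|z^*|=\lim zd_n$, for the contractions $d_n=(z^*z+1/n)^{-1/2}z^*$. ∎

**Proposition 4.3.** *There are absolute constants $\delta_0,C_1>0$ such that, for every flat $t$ with $\|t\|\le\delta_0$, the element $t+t^*$ is a limit of selfadjoint elements $k\in[A,A]$ with $|e^{ik}|_u\le C_1\nu(u)$.*

*Proof.* Put $N=96C_0$. Fix $\eta$ with $(7N+3)\eta<\varepsilon_0$, and let $\delta_0=\eta^3$. Let $x$ witness that $t$ is flat. Polar decomposition gives $t=\eta^3r^2s$, for contractions $r,s$ with $xx^*r=r$ and $sx^*x=s$.

By Lemma 4.2, $t=\sum_j\eta^3r^2p_js$, and all partial sums have norm at most $\eta^3$. Approximate the $j$th summand, as closely as we like, by
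$$t_j=\eta^3r^2a_j[u,y_j]b_js.$$

We have $ra_j[u,y_j]=[u,ra_jy_j]-[u,ra_j]y_j$. For any contraction $\rho$ with $xx^*\rho=\rho$,
$$\rho=\rho(1-xx^*)+(\rho x)x^*,\qquad \rho(1-xx^*),\ \rho x,\ x^*\in\mathcal N_2.\tag{4.1}$$
By the Leibniz rule and Lemma 4.1, $\eta^3ra_j[u,y_j]$ is therefore a sum of $48$ terms $a[h,z]b$ with $h\in\Lambda_\eta$. Multiply by $r$ on the left and by $b_js$ on the right, and apply Lemma 3.3. We find that $t_j+t_j^*$ is a sum of at most $N$ elements $\pm ghg^*$, with $h\in\Lambda_\eta$ and $g\in G$.

By Lemma 2.4, we can replace each $g$ by an element of $D$, with an arbitrarily small error. Let $k$ be the sum of all the resulting terms, listed in order of $j$. Then $k$ is as close to $t+t^*$ as we like, and every partial sum has norm at most $3\eta+7N\eta<\varepsilon_0$. Lemma 2.2 gives $|e^{ik}|_u\le2N\nu(u)$. ∎

**Theorem 4.4.** *For all $z\in\mathcal D$ we have $|e^z|_u\le K'\nu(u)$, where $K'$ depends only on $\kappa(A)$.*

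*Proof.* Take $F,\varepsilon,K$ from Lemma 3.4, with $\varepsilon\le1$. Choose an integer $M>\max(1/\delta_0,\,2K/\varepsilon_0)$. For each $\sigma\in F$, Proposition 4.3 gives a selfadjoint $\sigma'\in[A,A]$ with
$$\|\sigma-\sigma'\|<\varepsilon,\qquad|e^{i\sigma'/M}|_u\le C_1\nu(u).$$
By Lemmas 3.4 and 2.2, $|e^{z/M}|_u\le KC_1\nu(u)$. Take $K'=MKC_1$. ∎

*Proof of Theorem A.* If some $u$ has $\nu(u)<\infty$, then $A$ has no 1-dimensional representations. The upper bound follows from Theorem 4.4, since $\exp(\mathcal D)$ generates $D$.

For the lower bound, suppose that $v$ is a scalar multiple of a product of $n$ conjugates of $u^{\pm1}$. Let $y$ be a contraction. By the Leibniz rule and the identity $[u^*,y]=-u^*[u,y]u^*$, the element $[v,y]$ is a sum of $n$ terms $a[u,y']b$ with $a,y',b$ contractions. Hence $\nu(u)\le n\,\nu(v)$. ∎

## 5. The special unitary group

This section verifies the hypotheses of Theorem B under strict comparison.

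**Theorem 5.1.** *There are absolute constants $m$ and $L$ such that every simple unital C\*-algebra $A$ with strict comparison by traces has commutator bound $m$ and satisfies $\operatorname{el}\le L$ on $SU_0(A)$.*

For $A=M_n(\mathbb C)$ this is elementary. The eigenvalues of $h\in A_0$ can be ordered so that their partial sums lie in $[0,2\|h\|]$. Then $h=[x^*,x]$ for a weighted shift $x$ with $\|x\|^2\le2\|h\|$. Also, each element of $SU(n)$ has a traceless logarithm of norm at most $2\pi$.

Now let $A$ be infinite dimensional. We use the following results.

- $A$ is pure, that is, its Cuntz semigroup is almost unperforated and almost divisible (Thiel [T, Corollary 2.5]).
- The lower semicontinuous 2-quasitraces of $A$ are traces. Consequently, each $h\in\overline{[A,A]}$ is a sum of seven commutators $[x_j,y_j]$, with $\|x_j\|\|y_j\|$ at most an absolute multiple of $\|h\|$ [NR, Theorems 3.6 and 1.1]. This provides $m$.
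- If $A$ is purely infinite, its exponential length is at most $\pi$ [Ph]. Here $A_0=A_{\rm sa}$, so this case is settled.

We may thus assume that $T(A)\neq\emptyset$. Put $Q=\ell^\infty(A)/c_0(A)$. Let $J\subseteq Q$ be the ideal of sequences with $\sup_\tau\tau(a_n^*a_n)\to0$, and let $R=Q/J$.

Simple pure algebras with traces have tracial approximate oscillation zero [L2, Theorem 1.1]. Therefore $R$ has real rank zero [FL, Theorem 6.4]. Our use of this extension, and Lemma 5.2, are modeled on [S] and [CGSTW].

**Lemma 5.2.**

1. *Every separable subset of $J$ lies in a stable C\*-subalgebra of $J$.*
2. *Suppose that $\xi\in K_0(R)$ satisfies $|\tau(\xi)|\le1$ for all $\tau\in T(R)$. Then $\xi=\sum_{j=1}^4[r_j]-2[1]$ for some projections $r_j\in R$.*

*Proof.* (1) Let $a=(a_n)\in J_+$ and $\varepsilon>0$. For large $n$, strict comparison gives $(a_n-\varepsilon)_+\precsim(\varepsilon-a_n)_+$. So there is $x\in J$ with $x^*x=(a-2\varepsilon)_+$ and $x^2=0$. Repeatedly adjoining such elements, we obtain a separable subalgebra in which each positive element is a limit of elements $x^*x$ with $x^2=0$. Such an algebra is stable [HR, Theorem 2.1 and Proposition 2.2].

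(2) We first show that projections $p,q$ over $R$ satisfy $p\precsim q$ if $\tau(p)+1\le\tau(q)$ for all $\tau\in T(R)$. Lift them to sequences of positive contractions $a_n,b_n$. Uniformly on $T(A)$,
$$|d_\tau((a_n-\tfrac12)_+)-\tau(a_n)|\le2\tau(a_n-a_n^2)\to0,$$
and likewise for $b_n$. Testing the hypothesis on limit traces, we get $(a_n-\frac12)_+\precsim(b_n-\frac12)_+$ for large $n$. Choose $w_n$ with $w_n^*w_n=3(a_n-\frac23)_+$ and $w_nw_n^*\in\operatorname{her}((b_n-\frac12)_+)$. The image of $(w_n)$ implements $p\precsim q$.

Now write $\xi=[p]-[q]$. By the above, $q\precsim p\oplus1_2$. Hence $\xi+2[1]=[r]$ for a projection $r$, and $r\precsim1_4$. The Riesz decomposition property for projections over real rank zero algebras [Z, Theorem 1.1] completes the proof. ∎

An *exponential path* is a path $t\mapsto\prod_je^{ith_j}$ on $[0,1]$, with $h_j$ selfadjoint. Its *weight* is $\sum\|h_j\|$. The next lemma uses a familiar diagonal argument going back to Phillips.

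**Lemma 5.3.** *Let $B$ be stable, and let $\zeta$ be a path of unitaries in $1+M_k(B)$ from $1$ to $w\oplus1_{k-1}$. Then $\zeta$ is homotopic, with fixed endpoints, to an exponential path of weight at most $7$ with exponents in $B$.*

*Proof.* The inclusion $B\to M_k(B)$ is a homotopy equivalence, so we may assume that $k=1$. View $\zeta$ as a unitary over $C_0((0,1],B)\cong B'\otimes\mathcal K$. It is connected to $1$. Choose unitaries $w_0,\dots,w_n=1$ in some $1+M_l(B')$, with $w_0$ close to $\zeta$ and consecutive terms close to each other. Then
$$w_0\oplus1=\operatorname{diag}(w_0,w_1^*,w_1,\dots,w_{n-1},w_n^*)\cdot\operatorname{diag}(1,w_1,w_1^*,\dots,w_{n-1}^*,1).$$
Up to a small error, each factor is a direct sum of identity blocks and blocks $y\oplus y^*$. The standard rotation joins each such block to $1$ by a path of length at most $\pi$.

Subdividing the resulting path, we get $\zeta(t)=\prod e^{ih_j(t)}$, with $h_j\in C_0((0,1],B)$ selfadjoint and $\sum\|h_j\|\le7$. Deform $h_j(t)$ linearly to $th_j(1)$. ∎

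For a tracial state $\tau$, we use the de la Harpe–Skandalis determinant $\frac1{2\pi i}\int\tau(\zeta'\zeta^*)$ of a path $\zeta$ [HS]. It is homotopy invariant and additive under pointwise products. On an exponential path it equals $\sum\tau(h_j)/2\pi$. On a loop it is the value of $\tau$ at the corresponding class in $K_0\cong\pi_1(U_\infty)$.

*Proof of Theorem 5.1.* Let $v\in SU_0(A)$. Let $\gamma$ be an exponential path to $v$ with exponents in $A_0$, viewed also as a path in $Q$.

*Step 1: shortening $\gamma$ in $Q$.* Since $R$ has real rank zero, the image of $v$ in $R$ is a limit of unitaries with finite spectrum [L1]. So it is the endpoint of an exponential path of weight at most $2\pi$. Lift this to an exponential path $\beta_1$ in $Q$ of the same weight.

The image of $\beta_1^*\gamma$ in $R$ is a loop, whose class $\xi$ satisfies $|\tau(\xi)|\le1$ on $T(R)$. Lift the projections of Lemma 5.2(2) to positive contractions $\tilde r_j$, and put
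$$\beta_2(t)=\beta_1(t)\,e^{-4\pi it}\prod_{j=1}^4e^{2\pi it\tilde r_j}.$$
The image of $\beta_2^*\gamma$ is now null-homotopic in some $U(M_k(R))$. Lifting a null-homotopy deforms $\beta_2^*\gamma$, with fixed endpoints, to a path in $1+M_k(J)$.

Apply Lemmas 5.2(1) and 5.3 to this path. We conclude that $\gamma$ is homotopic in $U(M_k(Q))$, with fixed endpoints, to an exponential path $\beta$ in $Q$ of weight at most $14\pi+7<51$.

*Step 2: returning to $A$.* Lift $\beta$ to a sequence of exponential paths $\beta^{(n)}$ in $A$ of weight less than $51$. For large $n$, appending a factor whose exponent tends to zero makes $\beta^{(n)}(1)=v$.

The null-homotopic loop $\beta^*\gamma\oplus1$ is a finite product of exponentials with exponents in $C_0((0,1),M_k(Q))$. Lifting these exponents shows that, for large $n$, the loop $(\beta^{(n)})^*\gamma\oplus1$ is uniformly close to a null-homotopic loop. Its determinants therefore vanish. Hence
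$$v=\prod_{j=1}^Ne^{ih_j},\qquad\sum\|h_j\|\le52,\qquad\sum h_j\in A_0.$$

*Step 3: making the exponents traceless.* By subdividing, assume that $\|h_j\|\le1/4$. Put $s_j=h_1+\dots+h_j$ and $s_0=0$. Then
$$v=\Big(\prod_{j=1}^Ne^{is_{j-1}}e^{ih_j}e^{-is_j}\Big)e^{is_N}.$$
The path $t\mapsto e^{is_{j-1}}e^{ith_j}e^{-i(s_{j-1}+th_j)}$ has zero determinants and stays within $2\|h_j\|$ of $1$. So its endpoint is $e^{ik_j}$, with $k_j\in A_0$ and $\|k_j\|\le\pi\|h_j\|$. Thus $\operatorname{el}(v)\le52(\pi+1)$. ∎

## 6. Bounded normal generation

In this section $A\ne\mathbb C$ is simple and unital, has commutator bound $m$, and satisfies $\operatorname{el}\le L$ on $SU_0(A)$. In particular, $SU_0(A)=D$.

A *frame of size $\mu$* consists of a homomorphism $\varphi\colon C_0(0,1]\otimes M_3\to A$ and elements $c_1,\dots,c_\mu\in A$ such that, with $x_{ij}=\varphi(\iota\otimes e_{ij})$,
$$x_{11}c_l=c_l,\qquad\sum_l c_l^*c_l=1.$$
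For $A=M_2(\mathbb C)$ we use the $2\times2$ matrix units instead.

Frames exist. Indeed, Glimm's lemma gives a nonzero $\varphi$. After functional calculus, $x_{11}$ acts as a unit on some nonzero positive element, and that element is full.

Put $t=g(x_{12})$. Then $x_{12}x_{21}c_l=c_l$ and $[t,x_{21}]c_l=c_l$, so
$$\kappa(A)\le\mu,\qquad\nu(t)\le\mu.\tag{6.1}$$

### 6.1. Removing inverses

Let $Y\subseteq D$ be invariant under conjugation by $D$, and suppose that $YY^{-1}=D$. Say that $S\subseteq D$ has *cost at most $n$* if $S\subseteq Y^nw$ for some $w\in D$. Since $Yw=wY$, cost is subadditive under products of sets and invariant under conjugation by $D$.

**Lemma 6.1.** *Let $x\in\mathcal N_2$ be a contraction, and suppose that $xx^*c_l=c_l$ and $\sum_{l=1}^\mu c_l^*c_l=1$. Put $P(h)=\sum c_lhc_l^*$. There are $\delta>0$, depending only on $\mu$, and a set $S$ of cost at most $24\mu$, with the following property. For each $k\in A_{\rm sa}$ with $\|k\|\le\delta$, we have $e^{ik}\in Se^{iP(h)}$ for some selfadjoint contraction $h$. If $k\in A_0$, we can take $h\in A_0$.*

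*Proof.* Start from $h-P(h)=-\sum_l[c_l,hc_l^*]$. Decompose each $c_l$ by (4.1), and use the identities
$$[yy',a]=[y,y'a]+[y',ay],\qquad y=\tfrac14\sum_{\lambda^4=1}\bar\lambda\,g(\lambda y),\qquad [v,a]=(\operatorname{Ad}v-1)(av).$$
Here $y,y'$ are square zero contractions and $v$ is unitary. Taking selfadjoint parts, we get
$$h=P(h)+\sum_{j=1}^{12\mu}(1-\operatorname{Ad}v_j)T_jh\qquad(h\in A_{\rm sa}),$$
with fixed $v_j\in D$ and real linear maps $T_j$ on $A_{\rm sa}$ of norm at most $1$.

Replace $T_j$ by $\big(1-\frac1n\sum_{r<n}\operatorname{Ad}v_j^r\big)T_j$, with $n$ large. Now $T_j$ has norm at most $2$ and takes values in $[A,A]$. The identity still holds up to an error of $\|h\|/4$.

Write $v_j=y_j\tilde y_j^{-1}$ with $y_j,\tilde y_j\in Y$. For $a\in A_0$, define
$$F_j(a)=(e^{ia},y_j)\cdot v_j(e^{-ia},\tilde y_j)v_j^*.$$
The range of $F_j$ has cost at most $2$, and $F_j'(0)=i(1-\operatorname{Ad}v_j)$. Let $S$ be the product of these ranges, and put
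$$\Theta(h)=-i\log\Big(\prod_jF_j(T_jh)\cdot e^{iP(h)}\Big).$$

Then $\Theta(0)=0$ and $\|\Theta'(0)-1\|\le1/4$. The expression inside the logarithm is a product of $48\mu+1$ exponentials of linear maps, each of norm at most $\max(2,\mu)$. Hence $\|\Theta'-1\|\le1/2$ on a closed ball whose radius $2\delta\le1$ depends only on $\mu$. By Theorem 2.1(1), we may also assume that $\Theta$ preserves $A_0$ on this ball.

For $\|k\|\le\delta$, the map $h\mapsto h-\Theta(h)+k$ is a strict contraction of this ball. Its fixed point solves $\Theta(h)=k$, and lies in $A_0$ if $k$ does. ∎

**Proposition 6.2.** *We have $Y^N=D$ for some $N$ depending only on $m$, $L$ and the size $\mu$ of a frame.*

*Proof.* In this proof, "bounded" means bounded in terms of $m,L,\mu$. Let
$$B_i=\{b\in A:x_{ii}b=bx_{ii}=b\},$$
and let $H_i$ be the group generated by $\{e^{ia}:a\in(B_i)_{\rm sa}\}$. The C\*-algebras $B_i$ are mutually orthogonal, so the groups $H_i$ commute with each other. Assume first that $A\neq M_2(\mathbb C)$.

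*Claim 1: for some bounded $n$, the set $Y^n$ meets $tH_3$.*

Apply Lemma 6.1 to $x_{31}$ and the elements $x_{31}c_l$. The set $\Omega=\{e^{ik}:\|k\|\le\delta\}$ is then contained in $SH_3$. Since $\Omega$ is conjugation invariant, induction gives $\Omega^r\subseteq S^rH_3$. For a bounded $r$ we have $D\subseteq\Omega^r$. Thus $D\subseteq wY^nH_3$, with $w\in D$ and $n$ bounded. Apply this to $wt\in D$.

*Claim 2: the set $\{(p,q):p,q\in H_1\}$ has cost at most $3n$.*

Let $y=tz\in Y^n$, with $z\in H_3$. Conjugation by $t$, which we denote by a prime, exchanges $B_1$ and $B_2$, and its square is the identity on both.

Given $p=\prod e^{ia_j}\in H_1$, put $p_0=\prod e^{-i(a_j+a_j')/2}$. Then $p_0$ commutes with $y$, and $pp_0\in D$ because $G/D$ is abelian. Hence
$$f(p):=p\,(p')^{-1}=(pp_0,y)\in Y^ny^{-1}.$$
The claim follows from Whitehead's identity $f(p)f(q)f((qp)^{-1})=(p,q)$.

*Claim 3: let $P(h)=\sum c_lhc_l^*$. The set of all $e^{iP(h)}$, with $h\in A_0$ a contraction, has bounded cost.*

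We have $P([a,b])=\sum_{k,l}[c_lac_k^*,c_kbc_l^*]$. So $P(h)$ is a sum of a bounded number of elements $i[c,d]$, with $c,d$ selfadjoint contractions in $B_1$. Each of these equals $pap^*-a$, where $p=e^{i\arcsin c}\in H_1$ and $a=\operatorname{Re}(dp)\in B_1$.

Apply the first assertion of Lemma 2.2 in $B_1+\mathbb C1$, whose connected unitary group is $\mathbb TH_1$. For a bounded $M$, it expresses $e^{iP(h)/M}$ as a product of a bounded number of elements
$$(q_1e^{ia/M}q_1^*)(q_2e^{-ia/M}q_2^*),\qquad q_1,q_2\in H_1.$$
These are commutators in $H_1$, so Claim 2 applies.

Claim 3 also holds for $A=M_2(\mathbb C)$, since there $P(h)=0$. By Claim 3 and Lemma 6.1, the set $\{e^{ik}:k\in A_0,\ \|k\|\le\delta\}$ has bounded cost. A bounded power of this set is $D$. Thus $D\subseteq Y^Nw$ with $N$ bounded, and so $Y^N=D$. ∎

*Proof of Theorem B.* Every element of $D$ is a product of elements of $\exp(\mathcal D)$, whose number depends only on $m$ and $L$. Let $X$ be the conjugacy class of $u$ in $D$. By Theorem 4.4 and (6.1),
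$$D=(XX^{-1})^n=X^nX^{-n}\qquad\text{for some }n\le K_1(m,L,\mu)\,\nu(u).$$
Apply Proposition 6.2 to $Y=X^n$. For the lower bound, apply Theorem A to $v=t$. We obtain
$$\frac{\nu(u)}\mu\le\operatorname{cn}(u)\le K_2(m,L,\mu)\,\nu(u).\tag{6.2}$$
∎

### 6.2. Strict comparison

Assume now that $A$ has strict comparison by traces. By Theorem 5.1, the constants $m$ and $L$ are absolute.

**Lemma 6.3.** *$A$ has a frame of size at most $5$.*

*Proof.* For $M_n(\mathbb C)$ with $n\ge3$, use $n\le5\lfloor n/3\rfloor$. The case $n=2$ is clear.

Otherwise, almost divisibility gives $3[c]\le[1]\le4[c]$ in the Cuntz semigroup. For some $\varepsilon>0$ we have $[1]\le4[(c-\varepsilon)_+]$. Also, $\operatorname{her}((c-\varepsilon/2)_+)\otimes M_3$ embeds in $A$, preserving Cuntz classes. Take $x_{ij}=\psi(c)\otimes e_{ij}$, where $0\le\psi\le1$ vanishes on $[0,\varepsilon/2]$ and equals $1$ on $[\varepsilon,\infty)$. The inequality $[1]\le4[(c-\varepsilon)_+]$ supplies the elements $c_l$. ∎

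**Lemma 6.4.** *Suppose that $T(A)\ne\emptyset$. Let $z$ be a positive contraction with $\tau(z)\ge\varepsilon>0$ for all $\tau\in T(A)$. Then $\sum_ja_j^*za_j\ge1$ for some family of at most $16/\varepsilon$ contractions $a_j$.*

*Proof.* Choose $n=2^r$ with $4/\varepsilon\le n<8/\varepsilon$. For $1\le k\le r$, let $z_k=\psi_k(z)$, where $\psi_k\ge0$ is continuous and nonzero exactly on $(2^{-k},2^{2-k})$. Then
$$\varepsilon\le\tau(z)\le\frac1n+\sum_k2^{1-k}d_\tau(z_k).$$
Hence $\sum_k2^{r-k}d_\tau(z_k)>1$ for all $\tau$. By strict comparison,
$$1=\sum_{k=1}^r\ \sum_{l\bmod2^{r-k}}c_{k,l}^*c_{k,l},\qquad c_{k,l}\in\overline{z_kA}.$$

For $1\le j\le n$ and $p\in\{0,1\}$, put
$$a_{j,p}=\sum_{k\equiv p\ (\mathrm{mod}\ 2)}c_{k,\ j\bmod2^{r-k}}.$$
The elements $z_k$ with $k$ of a given parity are mutually orthogonal and commute with $z$. So the cross terms in $a_{j,p}^*a_{j,p}$ and $a_{j,p}^*za_{j,p}$ vanish. In particular, $a_{j,p}$ is a contraction.

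Each $c_{k,l}$ occurs for $2^k$ values of $j$, and $c_{k,l}^*zc_{k,l}\ge2^{-k}c_{k,l}^*c_{k,l}$. Therefore $\sum_{j,p}a_{j,p}^*za_{j,p}\ge1$. ∎

**Proposition 6.5.** *For every nonscalar unitary $u$, we have $\frac1{2\ell(u)}\le\nu(u)\le\frac{C_2}{\ell(u)}$, with $C_2$ absolute.*

*Proof.* Put $\ell=\ell(u)$, which is positive. For the lower bound, apply a minimizing trace, or the norm, to $1=\sum a_j[u-\lambda,y_j]b_j$.

For the upper bound, it suffices to find $n\le C_2/\ell$ and contractions $a_j,y_j$ with
$$\sum_{j=1}^na_j^*\,|[u,y_j]|\,a_j\ge2.\tag{6.3}$$
Indeed, as in Lemma 4.2, we can approximate $|[u,y_j]|$ by $d_j[u,y_j]$ with $d_j$ a contraction. The resulting sum has an inverse of norm at most $1$, so $\nu(u)\le n$.

Suppose first that $A$ is purely infinite. The spectrum of $u$ contains two points at distance at least $\ell$. Take bump functions $f_1,f_2$ supported very near them, and take $y\in f_1(u)Af_2(u)$ of norm one. Then $\|[u,y]\|>\ell/2$. Since $1\precsim(|[u,y]|-\ell/2)_+$, there is an isometry $a$ with $a^*|[u,y]|a\ge\ell/2$. Repeating this term $\lceil4/\ell\rceil$ times gives (6.3).

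Suppose now that $T(A)\neq\emptyset$, and fix $\tau\in T(A)$. Let $E$ be the center-valued trace of $\pi_\tau(A)''$. For each character $\chi$ of the center, $\sigma=\chi\circ E$ is a tracial state, and $E(u)-\sigma(u)$ lies in its trace kernel. Thus
$$\sigma(|u-E(u)|)=\sigma(|u-\sigma(u)|)\ge\ell.$$
It follows that $\tau(|u-E(u)|)\ge\ell$.

By Dixmier's averaging theorem, some unitary $y\in\pi_\tau(A)''$ satisfies $\tau(|[u,y]|)>\ell/2$. Note that $\tau([u,y]y')=\tau(u[y,y'])$. Polar decomposition and Kaplansky's density theorem therefore give contractions $y,y'\in A$ with $\operatorname{Re}\tau(u[y,y'])>\ell/2$.

Apply the minimax theorem to $T(A)$ and the ball of radius $2$ in $\overline{[A,A]}$. We obtain a single $k$ in this ball with $\operatorname{Re}\tau(uk)\ge\ell/3$ for all $\tau$. Write $k=\sum_{j=1}^{4m}[y_j,y_j']$ with $y_j,y_j'$ contractions. Then the positive contraction
$$z=\frac1{8m}\sum_{j=1}^{4m}|[u,y_j]|$$
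satisfies $\tau(z)\ge\ell/(24m)$ for all $\tau$. Lemma 6.4 now gives (6.3). ∎

*Proof of Theorem C.* Combine (6.2) with Theorem 5.1, Lemma 6.3 and Proposition 6.5. ∎

## 7. Automatic continuity

*Proof of Theorem D.* (1) Let $m$ be a commutator bound, so that $A_0\subseteq[A,A]$. Take $F,\varepsilon,K$ from Lemma 3.4, with $\varepsilon\le1$. Lemmas 3.4 and 2.2 give the following statement for all large $M$.

(∗) Suppose that $\sigma'\in A_0$ and $\|\sigma'-\sigma\|<\varepsilon$ for each $\sigma\in F$. Then, for every contraction $h\in A_0$, the unitary $e^{ih/M}$ is a product of at most $mK$ $D$-conjugates of the elements $e^{\pm i\sigma'/M}$.

Let $W\subseteq SU_0(A)$ be symmetric and conjugation invariant, and suppose that countably many translates of $W$ cover the group. By Baire's theorem, $W^2$ is dense in a neighborhood of $1$. For large $M$, it therefore contains elements $e^{i\sigma'/M}$ as in (∗). So $W^{2mK}$ is a neighborhood of $1$. This is the invariant Steinhaus property, which implies invariant automatic continuity [DT1, Proposition 8.10].

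For uniqueness we use analytic sets, as in [CR]. Let $V_M$ be the set of products of at most $mK$ conjugates of the elements $e^{\pm i\sigma/M}$, $\sigma\in F$. By (∗), these sets form a neighborhood basis at $1$ for large $M$. In any other Polish group topology they are analytic. They are also nonmeager, since countably many translates cover the group. By Pettis's theorem, the identity map from that topology to the usual one is continuous. By the open mapping theorem, it is a homeomorphism.

(2) By (1), bounded commutators generation implies invariant automatic continuity. The latter implies $D=SU_0(A)$. Indeed, $D$ is dense and $SU_0(A)/D$ is abelian, so a nontrivial character of this quotient would be discontinuous.

We next show that $[A,A]$ is closed whenever $D$ has countable index in $SU_0(A)$. Consider the group
$$\Gamma=\Big\{\sum h_j+[A,A]:h_j\in A_{\rm sa},\ \prod e^{ih_j}=1\Big\}.$$
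We claim that it is countable. We may restrict to tuples with $\|h_j\|<\varepsilon_0$. Let $(h_j)$ and $(h_j')$ be sufficiently close tuples of this kind, of the same length. By Theorem 2.1(1), $e^{ih_j'}=e^{ih_j}e^{ik_j}$ with small $k_j\in h_j'-h_j+[A,A]$. A product of conjugates of the $e^{ik_j}$ then equals $1$, so $\sum k_j\in[A,A]$. Thus $\sum h_j+[A,A]$ is a locally constant function of the tuple. Separability proves the claim.

Let $h\in A_0$. For uncountably many $s\in\mathbb R$ we have $e^{ish}\in D$, and hence $sh+[A,A]\in\Gamma$. Two of these classes coincide, so $h\in[A,A]$.

Now suppose that $[A,A]$ is closed. Let $S_n$ be the set of sums of $n$ elements of $i\mathcal D$. These analytic sets cover the separable Banach space $A_0$. By the theorems of Baire and Pettis, some $S_n-S_n=S_{2n}$ contains a ball about $0$. This gives a commutator bound, and the four conditions are equivalent.

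Finally, let $A$ be simple, and let $Z$ be the center of $SU_0(A)$. It consists of scalars, since $D$ spans $A$. Bounded commutators generation implies local bounded normal generation by [CR]. Conversely, the latter makes $DZ$ an open subgroup, so $DZ=SU_0(A)$ by connectedness.

If $A$ has a tracial state $\tau$, then $Z\subseteq\exp(2\pi i\,\tau(K_0(A)))$ is countable. So $D$ has countable index, and the argument above applies. If $A$ has no tracial state, then $A=[A,A]$ by [Po]. ∎
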